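\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\LOCAL}{\textsf{LOCAL}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\outd}{\operatorname{out}}
\newcommand{\ind}{\operatorname{in}}

\title{Simple Deterministic Distributed Degree Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A degree splitting orients the edges of a graph, or colors them red and blue, so that the two kinds of edges are nearly balanced at every vertex. Maus, Nolin and Schager (2026) showed that both versions can be computed deterministically in $O(\eps^{-1}\log n)$ rounds of the \LOCAL{} model, with discrepancy at most $\eps\deg(v)+1$ at odd-degree vertices and $\eps\deg(v)+2$ at even-degree vertices.

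We give a short proof of this theorem that treats both versions at once and quotes nothing but the existence of Euler tours. It repeats the edge contraction step of Ghaffari, Hirvonen, Kuhn, Maus, Suomela and Uitto (DISC 2017), with an accuracy that drops as the contracted graph becomes more expensive to simulate. No hypergraphs, ruling sets or special treatment of odd cycles are needed. Combined with a known randomized subroutine, the same argument gives a randomized runtime of $O(\eps^{-1}\log\log n)$.
\end{abstract}

\section{Introduction}

This note gives a simpler proof of the best known deterministic bound for distributed degree splitting.

\paragraph{Model of computation \cite{Linial}.}
In the \LOCAL{} model, the $n$ vertices of the input graph are processors that have unique identifiers and know $n$. In each synchronous round they may send messages of any size to their neighbors. Local computation is free, and the runtime is the number of rounds.

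\paragraph{Degree splitting.}
A \emph{directed} degree splitting is an orientation of the edges, and the \emph{discrepancy} of a vertex is the absolute difference between its in-degree and its out-degree. An \emph{undirected} degree splitting is a red/blue coloring of the edges, and the discrepancy is the absolute difference between the two color counts. Euler tours give discrepancy at most $2$ in both cases, but a distributed algorithm has no time to follow a long tour. Even giving one outgoing edge to each vertex of a $3$-regular graph takes $\Omega(\log n)$ rounds deterministically~\cite{BFH,CKP}.

\subsection{Our Contributions}

We reprove the main theorem of Maus, Nolin and Schager, with the same runtime and the same additive constants.

\begin{theorem}[{\cite[Theorem 1.1]{MNS}}]\label{thm:main}
Let $\eps>0$. Both a directed and an undirected degree splitting of an $n$-vertex graph can be computed deterministically in $O(\eps^{-1}\log n)$ rounds of \LOCAL{} so that every vertex $v$ of odd degree has discrepancy at most $\eps\deg(v)+1$, and every vertex $v$ of even degree has discrepancy at most $\eps\deg(v)+2$.
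\end{theorem}

The proof in \cite{MNS} splits the graph into paths and cycles, selects blocks on them with a ruling set algorithm, and cuts the blocks using the hypergraph sinkless orientation algorithm of \cite{BMNSU}. A sink- and sourceless orientation then repairs the odd-degree vertices. The undirected case also requires a procedure that merges short cycles and a second kind of cut.

Our proof consists of four short lemmas and one convergent sum. It is the same for both problems, and it calls no distributed algorithm from the literature. As a by-product, it removes the factor $10^{\log^*\eps^{-1}}$ from the randomized runtime in \cite[Theorem 1.2]{MNS}.

\begin{corollary}\label{cor:rand}
The splittings of Theorem~\ref{thm:main} can be computed with high probability in $O(\eps^{-1}\log\log n)$ rounds of randomized \LOCAL.
\end{corollary}

This corollary, unlike the theorem, relies on an external algorithm, taken from~\cite{BKP}.

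\subsection{Related Work}

\paragraph{Degree splitting.}
Ghaffari and Su \cite{GS} gave the first polylogarithmic splitting algorithms with a guarantee at every vertex. The work closest to ours is that of Ghaffari, Hirvonen, Kuhn, Maus, Suomela and Uitto~\cite{GHKMSU}. They introduced the contraction of pairs of outgoing edges, which drives all degrees down towards $4$, and Lemma~\ref{lem:contract} is a version of their step. They obtain the required orientations by bootstrapping and reach a runtime of $O(\eps^{-1}\log\eps^{-1}(\log\log\eps^{-1})^{1.71}\log n)$. Brandt, Kuhn and Parsaeian \cite{BKP} obtained the additive constants $1$ and $2$ for the undirected problem in the same runtime. From them we take the idea of allowing both types of edges in one graph.

What we add is the level-dependent accuracy, which removes the factors depending on $\log\eps^{-1}$, together with direct proofs of the two subroutines that the contraction scheme needs.

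\paragraph{Combining local solutions.}
The highest-identifier rule of Lemma~\ref{lem:glue} is due to Brandt, Maus, Narayanan, Schager and Uitto~\cite{BMNSU}; see \cite{BB} for another recent use. Lemma~\ref{lem:orient} is an analogue of their distributed Hall's theorem for graphs with out-degree demands. Its proof combines classical path reversal \cite{FG} with an expansion argument of the kind used for augmenting paths in \cite{GS}. The statement of Lemma~\ref{lem:both} follows from \cite{BKP}, and for orientations from \cite{GHKMSU}. We prove it by applying the rule of \cite{BMNSU} to a textbook Euler tour coloring \cite[Section 6.1]{BM}.

\subsection{Our Algorithm in a Nutshell}

Suppose that a vertex promises to treat two of its edges in opposite ways. The two edges then act as a single edge between their other endpoints, and the degree of the vertex drops by two. If vertices pair only their outgoing edges in some orientation, no edge is paired twice. An orientation in which nearly half of the edges at each vertex are outgoing thus lets us nearly halve all degrees, while the cost of simulating a round doubles. We show that shrinking the degrees by a factor $(1+\eta)/2$ in this way costs $O(\eta^{-1}\log n)$ rounds.

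We need $k\approx\log\eps^{-1}$ such steps. A single value of $\eta$ for all of them would have to be $O(1/k)$, and the last step would cost $2^k k\log n$ rounds. But only the last few steps are expensive to simulate. We therefore run the $j$-th step \emph{from the end} with $\eta=1/j^2$. The errors add up to $\sum_j j^{-2}=O(1)$, and the runtimes add up to $\sum_j 2^{k-j}j^2\log n=O(2^k\log n)$.

Contraction stalls at degree $4$. To finish, we give each vertex of degree at least $3$ one edge of each kind, which yields the additive constants $1$ and $2$.

\section{Preliminaries}

\subsection{Graph Notation}

Graphs may have loops and parallel edges. An edge consists of two \emph{half-edges}, one at each end, and $\deg(v)$ counts the half-edges at $v$. In an orientation, the two half-edges are the \emph{tail} and the \emph{head}, and $\outd(v)$ and $\ind(v)$ count the tails and heads at $v$. The \emph{$R$-ball} of $v$ is the subgraph induced by the vertices at distance at most $R$ from $v$. Logarithms are to base $2$.

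Every graph on which we run an algorithm has $n\ge2$ vertices and at most $n^2$ edges.\footnote{If the input is a multigraph, first group parallel edges into pairs and give the two edges of each pair opposite directions or colors. These pairs contribute nothing to any discrepancy. Removing them preserves the parity of each degree and leaves at most $n^2$ edges.}

\subsection{Problem Definitions and Subroutines}

\begin{definition}[Signed graph]
In a \emph{signed graph}, each edge $e$ has a sign $\sigma(e)\in\{+1,-1\}$. A \emph{labeling} gives each half-edge $h$ a label $\lambda(h)\in\{+1,-1\}$ so that $\lambda(h)\lambda(g)=\sigma(e)$ for every edge $e=\{h,g\}$. The \emph{discrepancy} of a vertex is the absolute value of the sum of the labels at it.
\end{definition}

If all signs are $+1$, a labeling is a red/blue coloring. If all signs are $-1$, it is an orientation, with label $+1$ on the tails. So this definition covers both splitting problems.

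\begin{definition}[Patch]
Suppose that each vertex \emph{demands} at least a given number of half-edges labeled $+1$ and at least a given number labeled $-1$. A \emph{patch} is a subgraph $H$ together with a labeling of $H$ that meets the demands of all vertices of $H$.
\end{definition}

\begin{lemma}[Gluing]\label{lem:glue}
If the $R$-ball of every vertex $v$ contains a patch that contains $v$, then a labeling meeting all demands can be computed in $O(R)$ rounds.
\end{lemma}

\begin{proof}
Each vertex $v$ collects its ball, chooses such a patch $H_v$, and sends it to the vertices of $H_v$. Order the patches by the identifiers of the vertices that chose them. Each edge copies its labels from the highest patch containing it. Edges in no patch are labeled arbitrarily.

Let $H$ be the highest patch containing a given vertex $u$. A patch that contains an edge at $u$ also contains $u$. Hence all edges of $H$ at $u$ copy their labels from $H$, and the demand of $u$ is met.
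\end{proof}

\section{Directed and Undirected Degree Splitting}

We apply Lemma~\ref{lem:glue} twice, to obtain the orientations used for contraction and to obtain the final labeling. We then describe the contraction step and prove Theorem~\ref{thm:main}.

\subsection{Orientations with Large Out-Degree}

\begin{lemma}\label{lem:orient}
Let $0<\gamma\le1$, and let each vertex $u$ have an integer $0\le b(u)\le(1-\gamma)\deg(u)/2$. An orientation with $\outd(u)\ge b(u)$ for all $u$ can be computed in $O(\gamma^{-1}\log n)$ rounds.
\end{lemma}

\begin{proof}
Put $R=\lceil 2\gamma^{-1}\log n\rceil+2$. By Lemma~\ref{lem:glue}, with all signs $-1$, it suffices to find a patch containing a given vertex $v$ in its $R$-ball. An isolated vertex is a patch by itself, so let $\deg(v)>0$.

Orient the ball so as to minimize $\sum_u\max\{b(u)-\outd(u),0\}$. Call a vertex $u$ of the ball \emph{poor} if $\outd(u)<b(u)$ and \emph{rich} if $\outd(u)>b(u)$. No directed path leads from a rich vertex to a poor one, since reversing it would decrease the sum.

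We claim that some rich vertex, possibly $v$ itself, has a directed path to $v$. Suppose not, and let $A_i$ be the set of vertices with a directed path of length at most $i$ to $v$. For $i<R$, a vertex $u\in A_i$ has all its edges inside the ball and is not rich, so
\[
\ind(u)\ \ge\ (1+\gamma)\deg(u)/2\ \ge\ (1+\gamma)\outd(u).
\]
An edge with its head in $A_i$ has its tail in $A_{i+1}$. Hence, for $i+1<R$,
\[
\sum_{u\in A_{i+1}}\ind(u)\ \ge\ (1+\gamma)\sum_{u\in A_{i+1}}\outd(u)\ \ge\ (1+\gamma)\sum_{u\in A_i}\ind(u).
\]
As $\ind(v)\ge1$, the ball has at least $(1+\gamma)^{R-1}\ge 2^{\gamma(R-1)}>n^2$ edges. This contradiction proves the claim.

It follows that $v$ has no directed path to a poor vertex. The vertices reachable from $v$, with their outgoing edges, therefore form a patch.
\end{proof}

\subsection{Both Labels at Every Vertex}

\begin{lemma}\label{lem:both}
In a signed graph, a labeling in which both labels occur at every vertex of degree at least $3$ can be computed in $O(\log n)$ rounds.
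\end{lemma}

\begin{proof}
Call a vertex \emph{large} if its degree in the whole graph is at least $3$. Large vertices demand one half-edge of each label. The other vertices demand nothing and are patches by themselves. By Lemma~\ref{lem:glue}, it suffices to find a patch containing a given large vertex $v$ in its $R$-ball, where $R=\lceil\log n\rceil+2$.

Start with the ball. As long as some large vertex $u$ has degree exactly $1$ in what remains, delete $u$ and its last edge $uw$, and call $u$ a \emph{child} of $w$. Each vertex is a child of at most one vertex. A deleted vertex at distance less than $R$ from $v$ had first lost at least two edges, so it has at least two children. If $v$ or a neighbor of $v$ were deleted, it would thus have at least $2^{R-1}>n$ descendants in generation $R-1$, which is impossible. So $v$ keeps all its edges. Let $H$ be the component of $v$ in what remains. In $H$, every large vertex has degree at least $2$, and $v$ has degree at least $3$.

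If $H$ has vertices of odd degree, join each of them to a new vertex $z$ by an edge of arbitrary sign, and take an Euler tour starting at $z$. Otherwise take an Euler tour of $H$ starting at $v$. Label the half-edges along the tour. The first label is arbitrary, the sign of each edge determines the label on which we arrive, and whenever we pass through a vertex we leave on the opposite label.

The tour passes through every large vertex of $H$ at least once on two half-edges of $H$. Indeed, a large vertex of odd degree in $H$ is passed at least twice, and only one pass uses its edge to $z$. One of even degree has no edge to $z$ and is passed at least once. This includes $v$ when the tour starts there, because its degree is then at least $4$. Hence $H$ is a patch.
\end{proof}

\subsection{Contracting Edges}

We measure progress by the \emph{excess} $\exc_G(v)=\max\{\deg_G(v)-4,\,0\}$.

\begin{lemma}\label{lem:contract}
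Let $G$ be a signed graph and $0<\eta\le1$. In $O(\eta^{-1}\log n)$ rounds one can compute a signed graph $G'$, on the same vertices and with no more edges, such that
\begin{enumerate}
\item[(a)] $\exc_{G'}(v)\le\frac{1+\eta}{2}\exc_G(v)$ for every vertex $v$;
\item[(b)] a round on $G'$ can be simulated in two rounds on $G$;
\item[(c)] any labeling of $G'$ can be extended in $O(1)$ rounds to a labeling of $G$ with the same discrepancy at every vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex $v$ of excess $x$, let $b(v)$ be the smallest even integer that is at least $(1-\eta)x/2$. If $x=0$, then $b(v)=0$. Otherwise $\deg(v)=x+4\le5x$, and so
\[
b(v)\ <\ \frac{(1-\eta)x}{2}+2\ =\ \frac{\deg(v)-\eta x}{2}\ \le\ \Bigl(1-\frac\eta5\Bigr)\frac{\deg(v)}2 .
\]
Ignoring the signs, apply Lemma~\ref{lem:orient} with $\gamma=\eta/5$. Each vertex $v$ then picks $b(v)$ of its outgoing edges and groups them into pairs. An edge has only one tail, so it lies in at most one pair, even if it is a loop.

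To obtain $G'$, replace each pair $e=\{h,g\}$, $e'=\{h',g'\}$, with tails $h$ and $h'$, by the single edge $\{g,g'\}$ of sign $-\sigma(e)\sigma(e')$. The degree of each vertex $v$ drops by exactly $b(v)$, which gives (a). Each new edge stands for two consecutive edges of $G$, which gives (b).

Given a labeling $\lambda$ of $G'$, the signs force $\lambda(h)=\sigma(e)\lambda(g)$ and $\lambda(h')=\sigma(e')\lambda(g')$. Then
\[
\lambda(h)\lambda(h')=\sigma(e)\sigma(e')\,\lambda(g)\lambda(g')=-1 .
\]
So the labels of $h$ and $h'$ cancel at their common vertex, which gives (c).
\end{proof}

\subsection{The Algorithm}

If $\eps\ge1$, any splitting will do, so let $\eps<1$. Give all edges of the input graph $G$ the sign $-1$ for the directed problem, or $+1$ for the undirected problem.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1: Degree splitting}
\begin{enumerate}
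\item Set $k=\lceil\log\eps^{-1}\rceil+4$ and $G_k=G$.
\item For $j=k,k-1,\dots,1$, obtain $G_{j-1}$ from $G_j$ by Lemma~\ref{lem:contract} with $\eta=1/j^2$.
\item Label $G_0$ by Lemma~\ref{lem:both}.
\item Extend the labeling to $G_1,\dots,G_k$ by Lemma~\ref{lem:contract}(c).
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A round on $G_j$ takes $2^{k-j}$ rounds on $G$. Since $\sum_{j\ge1}j^22^{-j}=6$, the total runtime is
\[
O\Bigl(2^k\log n+\sum_{j=1}^k2^{k-j}j^2\log n\Bigr)=O(2^k\log n)=O(\eps^{-1}\log n).
\]

Fix a vertex $v$ and let $t=\exc_{G_0}(v)$. Since $\prod_{j\ge1}(1+j^{-2})\le\exp\bigl(\sum_{j\ge1}j^{-2}\bigr)<e^2<8$, Lemma~\ref{lem:contract}(a) gives
\[
t\ \le\ 8\cdot2^{-k}\deg_G(v)\ \le\ \tfrac{\eps}{2}\deg_G(v).
\]
The degree of $v$ in $G_0$ is at most $t+4$, and either it is at most $2$ or both labels occur at $v$. In both cases the discrepancy of $v$ is at most $t+2$, in $G_0$ and hence also in $G$. This proves the bound for even degrees.

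If $\deg_G(v)$ is odd, then so is the discrepancy. For $t=0$ it is therefore $1$, and for $t\ge1$ it is at most $t+2\le2t+1\le\eps\deg_G(v)+1$.
\end{proof}

\subsection{Randomized Algorithm}

The runtime sum above converges for any polynomial dependence on $\eta^{-1}$, so we may swap in other subroutines. We use the following weak form of \cite[Corollary 1.2]{BKP}. For $0<\alpha\le1/2$, a loopless signed graph can be labeled with high probability in $O(\alpha^{-2}\log\log n)$ rounds so that each label occurs at least $(1-\alpha)\deg(u)/2-1$ times at every vertex $u$.

\begin{proof}[Proof of Corollary~\ref{cor:rand}]
In place of Lemma~\ref{lem:orient}, orient the loops arbitrarily and apply the quoted result to the other edges, with all signs $-1$ and $\alpha=\gamma/2$. Every non-isolated vertex gets $\outd(u)\ge(1-\alpha)\deg(u)/2-1>b(u)-1$, and hence $\outd(u)\ge b(u)$.

In place of Lemma~\ref{lem:both}, apply it to the non-loop edges with $\alpha=1/4$. Both labels then occur at every loopless vertex of degree at least $3$. A vertex of degree at least $3$ that has a loop labels this loop last, so that one of its halves differs from a half-edge outside it.

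Algorithm 1 now takes $O\bigl((2^k+\sum_{j}2^{k-j}j^4)\log\log n\bigr)=O(\eps^{-1}\log\log n)$ rounds. Degrees are at most $2n^2$ and discrepancies are integers, so we may assume $\eps\ge1/(3n^2)$. There are then $O(\log n)$ randomized calls, and all succeed with high probability by a union bound.
\end{proof}

\end{document}
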